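\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\haus}{\operatorname{\mathcal H}}
\newcommand{\Vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dbar}{\overline\partial}

\newtheorem{theorem}{Theorem}
\newtheorem*{tube}{Tube lemma}
\newtheorem*{sandwich}{Sandwich lemma}
\newtheorem*{gradient}{Gradient lemma}

\begin{document}

\title[The Lu Qi-Keng conjecture for convex domains]
{The Lu Qi-Keng Conjecture Fails Generically for Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
For every $n\ge2$, the bounded convex domains in~$\C^n$ with zero-free
Bergman kernel function are nowhere dense among all bounded convex
domains. Nowhere density also holds among pseudoconvex domains and among
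arbitrary domains, and it persists in the $C^{1,\alpha}$~topology for
every $\alpha<1$. The exponent is sharp: every small
$C^{1,1}$~perturbation of the ball has a zero-free kernel.
\end{abstract}

A \emph{Lu Qi-Keng domain} is a domain in~$\C^n$ on which the Bergman
kernel function never vanishes. The name goes back to~\cite{Lu}, where
the condition arises in the construction of representative coordinates.
Greene and Krantz~\cite{GK} showed that all domains close enough to the
ball in the $C^\infty$~topology have this property. In the other
direction, Boas found a contractible, strongly pseudoconvex domain
without it~\cite{Boas86}. He then proved that the Lu Qi-Keng domains
are nowhere dense among the bounded pseudoconvex domains, for two metrics
of Hausdorff type~\cite{Boas96}. His proof attaches a small
counterexample to a given domain by a thin tube. This operation
destroys convexity and is never small in the $C^1$~sense. Boas asked
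whether his theorem survives in the $C^1$~topology, whether
pseudoconvexity can be dropped, and whether convex domains are always
Lu Qi-Keng domains.

Boas, Fu, and Straube~\cite{BFS} answered the last question negatively
for $n\ge3$. Further convex examples are due to Pflug and
Youssfi~\cite{PY}, Nguy\^en~\cite{Nguyen}, and
Engli\v{s}~\cite{Englis}. The problem of finding a bounded convex
example in~$\C^2$ is posed in~\cite{BFS} and again as Problem~5
of~\cite{Boas00}. Problem~2 of~\cite{Boas00} asks whether arbitrarily
small $C^1$~perturbations of the ball can have kernels with zeroes. To
my knowledge both problems have remained open.

In this note I solve both problems, show that zeroes are generic among
convex domains in every dimension $n\ge2$, remove pseudoconvexity from
Boas's theorem, and find the H\"older exponent at which the theorem
stops being true.

I use the metrics of~\cite{Boas96}. Write $\haus$ for the Hausdorff
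distance and $d_U(z)$ for the distance from~$z$ to $\C^n\setminus U$. For
bounded nonempty open sets $U$ and~$V$, put
\begin{align*}
\rho_1(U,V)&=\haus(\overline U,\overline V)+\haus(\partial U,\partial V),\\
\rho_2(U,V)&=\Vol(U\setminus V)+\Vol(V\setminus U)+\sup|d_U-d_V|.
\end{align*}
On convex domains, $\rho_1$ gives the ordinary Hausdorff topology. Two
elementary facts hold for both metrics. First, a given compact subset
of~$V$ lies in every~$U$ that is close enough to~$V$. Second, an open
subset of~$V$ that contains a large enough compact subset of~$V$ is as
close to~$V$ as one wishes.

The $C^{1,\alpha}$~topology is the usual one: nearby domains have
defining functions that are close in $C^{1,\alpha}$. Equivalently, they
are $\rho_1$-close and their boundaries are $C^{1,\alpha}$-close as local
graphs. Here $C^{1,0}$ means~$C^1$, and ``smooth'' means~$C^\infty$. As
in~\cite{Boas96}, a possibly disconnected open set is a \emph{Lu Qi-Keng
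set} if each of its components is a Lu Qi-Keng domain.

\begin{theorem}\label{generic}
Let $n\ge2$. The Lu Qi-Keng sets are nowhere dense in each of the
following spaces of bounded nonempty open subsets of~$\C^n$:
\begin{enumerate}
\item the convex domains, or the smooth strongly convex domains, with
the metric~$\rho_1$;
\item all open sets, or all domains, or the pseudoconvex or smooth
strongly pseudoconvex members of either class, with the metric~$\rho_1$;
\item the smooth domains, or those among them that are pseudoconvex,
strongly pseudoconvex, convex, or strongly convex, with the
$C^{1,\alpha}$~topology, where $0\le\alpha<1$;
\item the domains with $C^1$~boundary, or those among them that are
pseudoconvex or convex, with the $C^1$~topology.
\end{enumerate}
Parts \textup{(1)} and~\textup{(2)} also hold for~$\rho_2$ within the
sets of diameter less than any fixed constant.
\end{theorem}

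The pseudoconvex cases of part~(2) are Boas's theorem, which also covers
part~(2) when $n=1$. The other three parts are false when $n=1$, by the
Riemann mapping theorem. The next result shows that part~(3) is false
for $\alpha=1$. It strengthens the zero-freeness result of Greene and
Krantz from the $C^\infty$~topology to the $C^{1,1}$~topology.

\begin{theorem}\label{sharp}
For each~$n$ there is an $\epsilon>0$ with the following property. If
$\sigma\colon\C^n\to\R$ is a $C^1$~function such that $|\sigma|$,
$|\nabla\sigma|$, and the Lipschitz constant of~$\nabla\sigma$ are at
most~$\epsilon$, then $\{z:|z|^2+\sigma(z)<1\}$ is a Lu Qi-Keng domain.
\end{theorem}

The proofs rest on three lemmas, which I state now and prove after the
theorems. The first supplies a single convex model.

\begin{tube}
The Bergman kernel function of the convex tube domain
\[
T=\{(Z,W)\in\C^2:\re W>\max(0,|\re Z|-1)\}
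\]
has zeroes.
\end{tube}

For $n\ge2$, write $z=(z',z_n)$ and define
\begin{gather*}
\varphi(z')=\max\{0,\ |\re z_1|-1,\ \re z_2,\ \dots,\ \re z_{n-1}\},\\
M=\{z\in\C^n:\re z_n>\varphi(z')\}.
\end{gather*}
The function~$\varphi$ is nonnegative, convex, and Lipschitz. The linear
map $z\mapsto(z_1,z_n,z_n-z_2,\dots,z_n-z_{n-1})$ takes~$M$ onto the
product of~$T$ with $n-2$ half-planes. Hence the kernel function~$K_M$
has zeroes too.

\begin{sandwich}
There is a compact convex set $E\subset M$ with the following property.
For each $R>0$ there is an $\eta>0$ such that no open set~$U$ satisfying
\[
E\subset U\subset B(0,R)\qquad\text{and}\qquad\Vol(U\setminus M)<\eta
\]
is a Lu Qi-Keng set.
\end{sandwich}

For example, $T\cap B(0,R)$ is a bounded convex domain in~$\C^2$ whose
kernel has zeroes once $R$ is large. The sandwich lemma is a variant of
Ramadanov's theorem~\cite{Ramadanov}. The idea of controlling the
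protruding part of~$U$ by its volume comes from the stability lemma
of~\cite{Boas96}. I shall apply the lemma after an anisotropic dilation,
in the spirit of the scaling methods of Pinchuk~\cite{Pinchuk} and
Frankel~\cite{Frankel}.

The third lemma concerns the domain $\Omega=\{r<0\}$ of
Theorem~\ref{sharp}, where $r(z)=|z|^2-1+\sigma(z)$. Write
$u\cdot v=\sum u_jv_j$ and
$\partial r=(\partial r/\partial z_1,\dots,\partial r/\partial z_n)$,
and set
\begin{gather*}
\delta=-r,\qquad
\Psi(z,\zeta)=\delta(\zeta)+\partial r(\zeta)\cdot(\zeta-z),\\
\|v\|_z=\frac{|v|}{\delta(z)^{1/2}}+\frac{|\partial r(z)\cdot v|}{\delta(z)}.
\end{gather*}
For the ball, $\Psi(z,\zeta)=1-z\cdot\bar\zeta$. Let $d(z,\zeta)$ be the
infimum of the lengths of paths in~$\Omega$ from $z$ to~$\zeta$, measured
in these norms.

\begin{gradient}
There are positive constants $\epsilon_0$, $\kappa$, and~$C_0$, depending
only on~$n$, with the following property. Suppose that $\sigma$ is smooth
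and satisfies the bounds in Theorem~\ref{sharp} with
$\epsilon\le\epsilon_0$. Fix $w\in\Omega$, and put
\[
F(z)=K_\Omega(z,w)\Psi(z,w)^{n+1},\qquad
F^*(z)=\sup_{\zeta\in\Omega}|F(\zeta)|e^{-\kappa d(z,\zeta)}.
\]
Then $F$ is a bounded holomorphic function, $F(w)>0$, and
\[
|\partial F(z)\cdot v|\le C_0\sqrt\epsilon\,F^*(z)\,\|v\|_z
\qquad(z\in\Omega,\ v\in\C^n).
\]
\end{gradient}

\begin{proof}[Proof of Theorem~\ref{generic}]
Call a bounded open set~$\Omega$ \emph{sandwiched} if
$E\subset A(\Omega)\subset M$ for some invertible complex affine map~$A$.
Such a set has a $\rho_1$~neighborhood that contains no Lu Qi-Keng set.
Indeed, if $\rho_1(U_j,\Omega)\to0$, then the~$U_j$ lie in a fixed ball
and eventually contain $A^{-1}E$. They also lie in shrinking
neighborhoods of~$\overline\Omega$, so
$\Vol(U_j\setminus\overline\Omega)\to0$. Since $\partial M$ has measure
zero, $\Vol(A(U_j)\setminus M)\to0$, and the sandwich lemma applies
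to~$A(U_j)$ for large~$j$. The same reasoning works for~$\rho_2$ when the
diameters are bounded. The topologies in (3) and~(4) are finer than that
of~$\rho_1$. It therefore suffices to show that the sandwiched sets are
dense in each space.

\smallskip
\emph{Parts \textup{(1)} and~\textup{(2)}.}
Let $G$ belong to one of these spaces, and let $X$ be a large compact
subset of~$G$, connected if $G$ is connected. I shall find a sandwiched
set in the same space that lies between $X$ and~$G$. Choose a point
$q\in X$ at which $\re z_n$ is least, and choose $h>0$ with
$B(q,3h)\subset G$. Translate so that $q=(0,h)$. Then $B(0,2h)\subset G$,
and $\re z_n\ge h$ on~$X$. For $t>0$, let $A_t(z)=(z'/t,z_n/t^2)$, so that
\[
A_t^{-1}M=\{z:\re z_n>t^2\varphi(z'/t)\}.
\]
As $t\to0$, the function $t^2\varphi(z'/t)$ tends to zero uniformly on
bounded sets. Thus for small~$t$ we have $X\subset A_t^{-1}M$ and
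$A_t^{-1}E\subset B(0,2h)$. The set $\Omega=G\cap A_t^{-1}M$ is then
sandwiched and contains~$X$.

If $G$ is connected, replace~$\Omega$ by its component containing~$X$.
This component contains the convex set $B(0,2h)\cap A_t^{-1}M$, because
$q$ lies in that set, and so it still contains~$A_t^{-1}E$. If $G$ is
convex or pseudoconvex, then so is~$\Omega$. For the two kinds of smooth
classes, exhaust~$\Omega$ by smooth strongly convex or strongly
pseudoconvex open sets, connected if $\Omega$ is connected, and take one
that contains $X\cup A_t^{-1}E$.

\smallskip
\emph{Part \textup{(3)}.}
Let $G$ be a smooth bounded domain, and take a point of~$\overline G$
farthest from the origin. After a translation and a unitary map, this
point is~$0$, and $x\ge c|z|^2$ on~$\overline G$ for some $c>0$, where
$x=\re z_n$. Put $y=(z',\im z_n)$. In a small box~$Q$ centered at~$0$, the
domain is given by $x>g(y)$, where $g$ is smooth, $\Hess g>0$, and
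$c|y|^2\le g(y)\le C|y|^2$. On $G\setminus Q$, the coordinate~$x$ has a
positive lower bound.

Convolve~$\varphi$ with a radial mollifier to obtain a smooth convex
function $\tilde\varphi\ge\varphi$ with bounded first and second
derivatives. If the mollifier has small enough support, then
$\re z_n>\tilde\varphi(z')$ on~$E$. For $0<t\le\tau\ll1$, define
\[
\ell(y)=2\tau+t^2\tilde\varphi(z'/t)+t|y|^2 .
\]
On a fixed ball containing~$G$, we have
\[
2\tau\le\ell\le C\tau,\qquad|\nabla\ell|\le C\tau,\qquad0<\Hess\ell\le C,
\]
with $C$ independent of $t$ and~$\tau$. Fix a smooth convex
function~$\chi$ on~$\R$ with $\chi(s)=\max(s,0)$ for $|s|\ge1$, and form
the regularized maximum
\[
g_\tau=g+\tau\chi\bigl((\ell-g)/\tau\bigr).
\]
Then $g_\tau\ge\max(g,\ell)$. Moreover, $g_\tau=\ell$ where $g\le\tau$,
and $g_\tau=g$ outside a ball $|y|\le C\sqrt\tau$. Since
$0\le\chi'\le1$, the matrix
\[
\Hess g_\tau=(1-\chi')\Hess g+\chi'\Hess\ell
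+\tau^{-1}\chi''\,\nabla(\ell-g)\otimes\nabla(\ell-g)
\]
is positive definite. On the support of $g_\tau-g$ we have
$|\nabla(\ell-g)|\le C\sqrt\tau$. Hence $g_\tau-g$ is $O(\sqrt\tau)$
in~$C^1$ and $O(1)$ in~$C^2$, and by interpolation it is
$O(\tau^{(1-\alpha)/2})$ in~$C^{1,\alpha}$.

Let $G_\tau$ be obtained from~$G$ by replacing $g$ with~$g_\tau$ in~$Q$.
These are smooth domains that converge to~$G$ in $C^{1,\alpha}$ as
$\tau\to0$, however $t\le\tau$ is chosen. The altered part of the boundary
is strongly convex, so $G_\tau$ inherits from~$G$ each of the four
properties listed in~(3).

Now fix a small~$\tau$, and put $A(z)=(z'/t,(z_n-2\tau)/t^2)$. The
inequality $x>\ell(y)$ holds on $G_\tau\cap Q$ because $g_\tau\ge\ell$,
and on $G_\tau\setminus Q$ because $\ell\le C\tau$. Therefore
$A(G_\tau)\subset M$. If $e\in E$, then $A^{-1}e=(te',2\tau+t^2e_n)$ has
$y=O(t)$. For small~$t$ this point lies in~$Q$ and satisfies
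$g(y)\le\tau$, so
\[
x-g_\tau(y)=x-\ell(y)
=t^2\bigl(\re e_n-\tilde\varphi(e')\bigr)-O(t^3)>0,
\]
uniformly for $e\in E$. Thus $G_\tau$ is sandwiched when $t$ is small.

\smallskip
\emph{Part \textup{(4)}.}
By part~(3), it is enough to approximate a domain~$G$ in the
$C^1$~topology by smooth domains of the same class. In general, mollify a
defining function. If $G$ is convex, mollify a convex $C^1$~defining
function, such as $\mu^2-1$, where $\mu$ is the Minkowski functional about
an interior point.

If $G$ is pseudoconvex, let $u_s$ be the sum of $s|z|^2$ and the
mollification of $-\log d_G$ at scale~$s^2$. This function is smooth and
strictly plurisubharmonic where $d_G>s/4$, and it equals
$-\log d_G+O(s)$ there. Almost everywhere, $\nabla d_G$ is the inner unit
normal~$\nu$ at a nearest boundary point, and $\nu$ is uniformly
continuous on~$\partial G$. Hence $d_G\nabla u_s=-\nu+o(1)$ uniformly on
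the shell $s/2\le d_G\le2s$ as $s\to0$. The boundary of
$\{d_G>s/2,\ u_s<-\log s\}$ lies inside this shell. It is therefore smooth
and strongly pseudoconvex, and by the implicit function theorem it
converges to~$\partial G$ in~$C^1$ as a local graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For small~$\epsilon$, the function~$r$ is convex. Its radial
mollifications decrease to~$r$ and eventually have the same form, with
$2\epsilon$ in place of~$\epsilon$. The corresponding domains increase
to~$\Omega$, so their kernels converge locally uniformly to~$K_\Omega$ by
Ramadanov's theorem~\cite{Ramadanov}. By Hurwitz's theorem, we may
therefore assume that $\sigma$ is smooth.

Fix $z,w\in\Omega$, and use the notation of the gradient lemma. Since
$0<F^*(z)<\infty$, there is a point~$\zeta$ with
$F^*(z)\le2|F(\zeta)|e^{-\kappa d(z,\zeta)}$. In particular,
$F(\zeta)\ne0$. Join $\zeta$ to~$z$ by a path
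$\gamma\colon[0,l]\to\Omega$ of unit speed with $l\le d(z,\zeta)+1$. By
the triangle inequality,
\[
F^*(\gamma(s))\le e^{\kappa(l-s)}F^*(z)
\le2e^{\kappa}e^{-\kappa s}|F(\zeta)|.
\]
Integrating the estimate of the gradient lemma along~$\gamma$ gives
\[
|F(z)-F(\zeta)|\le2C_0e^\kappa\kappa^{-1}\sqrt\epsilon\,|F(\zeta)|.
\]
If $\epsilon$ is small, depending only on~$n$, then the right side is less
than $|F(\zeta)|$. Hence $F(z)\ne0$, and so $K_\Omega(z,w)\ne0$.
\end{proof}

\begin{proof}[Proof of the tube lemma]
I use the Paley--Wiener description of the Bergman space of a tube
\cite{Genchev,Saitoh}; see also \cite[Theorem~1]{DHQ}. Let $D\subset\R^n$
be open and convex, and put $L(\xi)=\int_De^{\xi\cdot x}\,dx\in(0,\infty]$.
The square-integrable holomorphic functions on $D+i\R^n$ are exactly the
functions
\begin{equation}\label{PW}
f(z)=\int_{\R^n}e^{\xi\cdot z}u(\xi)\,d\xi
\quad\text{with}\quad
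\|f\|^2=(2\pi)^n\int_{\R^n}|u(\xi)|^2L(2\xi)\,d\xi<\infty,
\end{equation}
and the kernel function is
\[
K(z,\zeta)=(4\pi)^{-n}\int_{\{L<\infty\}}
\frac{e^{\xi\cdot(z+\bar\zeta)/2}}{L(\xi)}\,d\xi .
\]

For the base of~$T$, write the dual variable as $(\xi,-t)$, and put
\[
a=\xi\coth\xi,\qquad b=\xi/\sinh\xi,\qquad\text{so that}\quad
a^2-\xi^2=b^2.
\]
Then $L$ is finite exactly when $t>|\xi|$, and in that case
\[
L=\frac1t\left(\frac{2\sinh\xi}{\xi}+\frac{e^\xi}{t-\xi}
+\frac{e^{-\xi}}{t+\xi}\right)=\frac{2(t+a)}{b\,(t^2-\xi^2)} .
\]
Thus the kernel of~$T$ at the pair of points $(Z,W)$ and
$(\overline Z,\overline W)$ is a positive constant times
\[
k(Z,W)=\int_{\R}e^{\xi Z}\int_{|\xi|}^\infty
\frac{b\,(t^2-\xi^2)}{t+a}\,e^{-tW}\,dt\,d\xi .
\]
Write the inner integral as $\int_0^\infty-\int_0^{|\xi|}$. In the first
piece use $(t^2-\xi^2)/(t+a)=t-a+b^2/(t+a)$, and in the second substitute
$t=u|\xi|$. The inner integral becomes
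\begin{equation}\label{four}
\frac{b}{W^2}-\frac{ab}{W}+b^3\int_0^\infty\frac{e^{-tW}}{t+a}\,dt
+|\xi|^3h(|\xi|,W),
\end{equation}
where
\[
h(s,W)=\int_0^1\frac{(1-u^2)e^{-usW}}{u\sinh s+\cosh s}\,du .
\]

Now take
\[
Z=\tfrac12+iy,\qquad W=\tfrac\pi2\,y^2e^{-\pi y/2}\,\omega,
\]
where $y\to+\infty$ and $\omega$ ranges over a compact subset of the open
right half-plane. Then $(Z,W)\in T$. I integrate the four terms
of~\eqref{four} against $e^{\xi Z}$ in turn. All estimates are uniform
in~$\omega$.

The function~$b$ is holomorphic in the strip $|\im\xi|<2\pi$ except for
simple poles at~$\pm i\pi$, and it decays like $|\xi|e^{-|\re\xi|}$.
Moving the contour to $\im\xi=4$ gives
\[
\int_\R be^{\xi Z}\,d\xi=2\pi^2e^{i\pi Z}+O(e^{-4y})
=2\pi^2ie^{-\pi y}(1+o(1)).
\]
The first term therefore contributes $8y^{-4}(i\omega^{-2}+o(1))$.

The function~$ab$ is holomorphic for $|\im\xi|<\pi$. Moving the contour to
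$\im\xi=3$ shows that the second term contributes
$O(e^{-3y}/|W|)=O(e^{-y})$.

For $\xi=p+iq\ne0$ with $0\le q\le1$, we have
\[
\re a=\frac{p\sinh2p+q\sin2q}{\cosh2p-\cos2q}>0 .
\]
Also $a(0)=1$, and $\re a\to\infty$ as $|p|\to\infty$. So $\re a$ has a
positive lower bound on this strip. The $t$~integral in the third term is
therefore holomorphic in~$\xi$ there, and it is
$O(1+\log(1/\re W))=O(y)$. Moving the contour to $\im\xi=1$ shows that the
third term contributes $O(ye^{-y})$.

The fourth term contributes $\int_\R e^{i\xi y}P(\xi)\,d\xi$, where
$P(\xi)=e^{\xi/2}|\xi|^3h(|\xi|,W)$. Each $s$~derivative of~$h$ is
$O(e^{-s})$ for $s\ge0$, uniformly for $\re W\ge0$ and $|W|\le1$. Moreover
$h(0,W)=2/3$. Thus $P$ is of class~$C^2$ on~$\R$, it is smooth with
exponentially decaying derivatives on each closed half-line, and $P'''$
jumps from $-4$ to~$4$ at the origin. Five integrations by parts on each
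half-line give the value $8y^{-4}+O(y^{-5})$.

Adding the four contributions, we find that
\[
\frac{y^4}{8}\,k\Bigl(\tfrac12+iy,\ \tfrac\pi2y^2e^{-\pi y/2}\omega\Bigr)
\longrightarrow\frac{i}{\omega^2}+1
\]
locally uniformly for $\re\omega>0$. The limit is nonconstant and vanishes
at $\omega=e^{-i\pi/4}$. By Hurwitz's theorem, $k(\frac12+iy,\cdot)$ has a
zero in the right half-plane for every large~$y$.
\end{proof}

\begin{proof}[Proof of the sandwich lemma]
The domain~$M$ is a tube with convex base. In~\eqref{PW}, the compactly
supported functions~$u$ are dense. They are integrable, since $L$ has a
positive lower bound on compact sets, so they give entire functions~$f$.
Hence there is a sequence $\{f_m\}$ of entire functions that is dense in
the Bergman space of~$M$.

Exhaust~$M$ by compact convex sets~$E_j$, and suppose that none of them has
the stated property. Then for each~$j$ there is a ball containing
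Lu Qi-Keng sets $U\supset E_j$ with $\Vol(U\setminus M)$ arbitrarily
small. Entire functions are bounded on that ball. We can therefore choose
a bounded Lu Qi-Keng set $U_j\supset E_j$ such that
\[
\int_{U_j\setminus M}|f_m|^2<1/j\qquad\text{for }m\le j .
\]

Fix $w\in M$ such that $K_M(\cdot,w)$ has a zero, and let
$k_j=K_{U_j}(\cdot,w)$ for large~$j$. The numbers
$\|k_j\|^2_{L^2(U_j)}=K_{U_j}(w,w)$ are bounded, because the~$U_j$ contain
a fixed ball around~$w$. After passing to a subsequence, $k_j$~converges
locally uniformly on~$M$ to a square-integrable holomorphic function~$k$.
The restrictions of~$k_j$ to $U_j\cap M$, extended by zero, then converge
weakly to~$k$ in $L^2(M)$. For each~$m$,
\[
f_m(w)=\int_{U_j\cap M}f_m\bar k_j+\int_{U_j\setminus M}f_m\bar k_j
\longrightarrow\int_Mf_m\bar k .
\]
By density, $k=K_M(\cdot,w)$. This function has a zero, and it is not
identically zero since $K_M(w,w)>0$. By Hurwitz's theorem, $k_j$~has a
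zero in~$E_j$ for large~$j$. As $E_j$ is connected and contains~$w$, this
contradicts the choice of~$U_j$.
\end{proof}

\begin{proof}[Proof of the gradient lemma]
The method is to compare an explicit reproducing kernel with its adjoint.
This idea is due to Kerzman and Stein~\cite{KS}. It was adapted to the
Bergman projection by Ligocka~\cite{Ligocka}, and to $C^2$~boundaries by
Lanzani and Stein~\cite{LS}. Throughout, $\epsilon$~is small, and the
constants implied by $\lesssim$, $\approx$, and~$O$ depend only on~$n$.
Write $\psi=|\Psi|$ and $K=K_\Omega$.

\smallskip
\emph{Geometric estimates.}
Taylor's formula gives
\begin{equation}\label{taylor}
\begin{aligned}
2\re\Psi(z,\zeta)&=\delta(z)+\delta(\zeta)+(1+O(\epsilon))|z-\zeta|^2,\\
\Psi(z,\zeta)-\overline{\Psi(\zeta,z)}&=O(\epsilon|z-\zeta|^2).
\end{aligned}
\end{equation}
Consequently $\delta(z)+\delta(\zeta)+|z-\zeta|^2\lesssim\psi(z,\zeta)$
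and $\overline{\Psi(\zeta,z)}=(1+O(\epsilon))\Psi(z,\zeta)$. The identities
\begin{align*}
\Psi(z,\zeta)-\Psi(z,w)&=\Psi(w,\zeta)-\delta(w)
+(\partial r(\zeta)-\partial r(w))\cdot(w-z),\\
\Psi(\zeta,z)-\Psi(w,z)&=\Psi(\zeta,w)-\delta(w)
+(\partial r(z)-\partial r(w))\cdot(w-\zeta)
\end{align*}
then show that
\begin{multline}\label{holder}
|\Psi(z,\zeta)-\Psi(z,w)|+|\Psi(\zeta,z)-\Psi(w,z)|\\
\lesssim\psi(\zeta,w)+\psi(\zeta,w)^{1/2}\psi(z,w)^{1/2}.
\end{multline}
In particular, $\psi(z,\zeta)\lesssim\psi(z,w)+\psi(\zeta,w)$. Also, there
is a constant $c_0\in(0,1)$ such that $\psi(z,\zeta)\approx\psi(z,w)$
whenever $\psi(\zeta,w)\le c_0\psi(z,w)$.

Next, for all $t>0$,
\begin{equation}\label{volume}
\int_{\{\zeta\in\Omega\,:\,\psi(\zeta,z)<t\}}\delta(\zeta)^{-1/8}\,dV(\zeta)
\lesssim t^{n+7/8}.
\end{equation}
Only small~$t$ needs comment. The set is then empty unless $z$ is near the
boundary. In that case $\delta(\zeta)$, $\im\Psi(\zeta,z)$, and $2n-2$
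real affine coordinates on the complex tangent space at~$z$ form a
coordinate system near~$z$ with Jacobian $\approx1$. On the set in
question, the first two coordinates are $O(t)$ and the others are
$O(\sqrt t)$. This proves~\eqref{volume}.

I also need an upper bound for~$d$, of a kind familiar
from~\cite{BB}. Let $t=\psi(z,\zeta)$ and $\lambda=c_1t$, where the
constant~$c_1$ is so small that always $\lambda\le1/2$. Since $\delta$ is
concave, $\delta((1-\mu)z)\gtrsim\delta(z)+\mu$ for $0\le\mu\le\lambda$.
So the segment from $z$ to $(1-\lambda)z$ has length
$\lesssim\log(1+t/\delta(z))$, and similarly for~$\zeta$. On the segment
from $(1-\lambda)z$ to $(1-\lambda)\zeta$ we have $\delta\gtrsim t$. This
segment stays within $O(\sqrt t)$ of~$z$, and
$|\partial r(z)\cdot(\zeta-z)|=|\delta(z)-\Psi(\zeta,z)|\lesssim t$.
Hence its length is $O(1)$. It follows that for a sufficiently small
$\kappa>0$, depending only on~$n$,
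\begin{equation}\label{distance}
e^{\kappa d(z,\zeta)}\lesssim
\psi(z,\zeta)^{1/4}\,\delta(z)^{-1/8}\,\delta(\zeta)^{-1/8}.
\end{equation}

\smallskip
\emph{An integral formula.}
The domain~$\Omega$ is smooth and strongly convex, so $K(\cdot,w)$ is
smooth on~$\overline\Omega$ by Kerzman's theorem~\cite{Kerzman}. Thus $F$
is bounded and holomorphic, and $F(w)=K(w,w)\delta(w)^{n+1}>0$.

Let $f$ be holomorphic in~$\Omega$ and smooth on~$\overline\Omega$. The
Cauchy--Leray formula for convex domains \cite[Chapter~IV]{Range} states
that
$f(z)=(2\pi i)^{-n}\int_{\partial\Omega}f\,\beta\wedge(\dbar\beta)^{n-1}$,
where $\beta=\sum_j(\partial r/\partial\zeta_j)\,d\zeta_j/\Psi(z,\zeta)$.
By Stokes's theorem,
\[
f(z)=\frac{n!}{\pi^n}\int_\Omega
\frac{J(\zeta)f(\zeta)}{\Psi(z,\zeta)^{n+1}}\,dV(\zeta),
\qquad J=(\det H)\,(\delta+|\partial r|_H^2).
\]
Here $H$ is the complex Hessian of~$r$, and $|\partial r|_H$ is the length
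of the form~$\partial r$ in the metric~$H$. Clearly $J=1+O(\epsilon)$.

Fix $z$, and fix $v$ with $\|v\|_z\le1$. Define
\[
A(\zeta)=\frac{\partial r(\zeta)\cdot v}{\Psi(z,\zeta)},\qquad
B(\zeta)=\frac{\partial r(z)\cdot v+(\bar\zeta-\bar z)\cdot v}
{\overline{\Psi(\zeta,z)}} .
\]
Apply the integral formula to $f=K(\cdot,w)$, multiply by
$\Psi(z,w)^{n+1}$, and differentiate with respect to~$z$. The result is
\begin{equation}\label{formula}
\partial F(z)\cdot v=\frac{(n+1)!}{\pi^n}\,\Psi(z,w)^{n+1}
\int_\Omega N(\zeta)K(\zeta,w)\,dV(\zeta),
\end{equation}
at first with $N(\zeta)=J(\zeta)(A(\zeta)-A(w))/\Psi(z,\zeta)^{n+1}$. A
bounded antiholomorphic function that vanishes at~$w$ has integral zero
against $K(\cdot,w)$. So \eqref{formula} remains true with
\[
N(\zeta)=J(\zeta)\,\frac{A(\zeta)-A(w)}{\Psi(z,\zeta)^{n+1}}
-\frac{B(\zeta)-B(w)}{\overline{\Psi(\zeta,z)}^{\,n+1}},
\]
and I use this choice from now on.

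\smallskip
\emph{Estimation of the integral.}
Put $\theta(\zeta)=(\delta(z)/\psi(z,\zeta))^{1/2}$. We have
$|v|\le\delta(z)^{1/2}$ and $|\partial r(z)\cdot v|\le\delta(z)$, so the
numerators of $A$ and~$B$ are $O(\delta(z)^{1/2}\psi(z,\zeta)^{1/2})$.
Their difference is $(\partial\sigma(\zeta)-\partial\sigma(z))\cdot v$,
which satisfies the same bound with an extra factor~$\epsilon$.
By~\eqref{taylor}, it follows that $|A|+|B|\lesssim\theta$ and
$|A-B|\lesssim\epsilon\theta$. Therefore
\begin{equation}\label{small}
|N(\zeta)|\lesssim\epsilon\,(\theta(\zeta)+\theta(w))\,\psi(z,\zeta)^{-n-1}.
\end{equation}
Let $R=\psi(z,w)$. By \eqref{formula}, \eqref{distance}, and the
definition of~$F^*$, it suffices to prove that
\begin{equation}\label{goal}
\int_\Omega|N(\zeta)|\left(\frac{R}{\psi(\zeta,w)}\right)^{n+1}
\frac{\psi(z,\zeta)^{1/4}}{\delta(z)^{1/8}\delta(\zeta)^{1/8}}\,dV(\zeta)
\lesssim\sqrt\epsilon .
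\end{equation}

Consider first the region where $\psi(\zeta,w)>c_0R$. There
$\psi(z,\zeta)\lesssim\psi(\zeta,w)$, so
$\theta(w)\lesssim\theta(\zeta)(\psi(\zeta,w)/R)^{1/2}$. Hence
\[
(\theta(\zeta)+\theta(w))(R/\psi(\zeta,w))^{n+1}\lesssim\theta(\zeta).
\]
By~\eqref{small}, this region contributes at most a constant times
\[
\epsilon\,\delta(z)^{3/8}\int_\Omega
\psi(z,\zeta)^{-n-5/4}\,\delta(\zeta)^{-1/8}\,dV(\zeta)\lesssim\epsilon .
\]
The last inequality follows by summing~\eqref{volume} over the dyadic
shells $\psi(z,\zeta)\approx2^j\delta(z)$, $j\ge0$.

In the remaining region, $\psi(\zeta,w)\le c_0R$ and
$\psi(z,\zeta)\approx R$. Between $w$ and~$\zeta$, the numerators of $A$
and~$B$ change by $O(\delta(z)^{1/2}\psi(\zeta,w)^{1/2})$.
By~\eqref{holder}, the denominators change by
$O(R^{1/2}\psi(\zeta,w)^{1/2})$. Consequently,
\[
|N(\zeta)|\lesssim\theta(w)R^{-n-1}(\psi(\zeta,w)/R)^{1/2}.
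\]
On the other hand, \eqref{small} gives
$|N(\zeta)|\lesssim\epsilon\,\theta(w)R^{-n-1}$. Taking the geometric mean
of the two bounds, we see that this region contributes at most a constant
times
\[
\sqrt\epsilon\,\theta(w)\,\delta(z)^{-1/8}
\int_{\{\psi(\zeta,w)\le R\}}
\psi(\zeta,w)^{-n-3/4}\,\delta(\zeta)^{-1/8}\,dV(\zeta).
\]
Summing~\eqref{volume} over the shells $\psi(\zeta,w)\approx2^{-j}R$
bounds the integral by a constant times~$R^{1/8}$. The contribution is
thus $\lesssim\sqrt\epsilon\,(\delta(z)/R)^{3/8}\lesssim\sqrt\epsilon$.
This proves~\eqref{goal}, and with it the lemma.
\end{proof}

\section*{Open questions}
\begin{enumerate}
\item The convex examples constructed here have no circular symmetry. Is
every bounded convex complete Reinhardt domain in~$\C^2$ a Lu Qi-Keng
domain? The domain $|z_1|+|z_2|<1$ is one, although its kernel vanishes at
certain pairs of boundary points~\cite{BFS}.

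\item The constant in Theorem~\ref{sharp} is not explicit. How tightly
must the principal curvatures of a convex domain be pinched in order to
force a zero-free kernel?

\item Does Theorem~\ref{generic} hold for the metric~$\rho_2$ without a
bound on the diameters?
\end{enumerate}

\end{document}
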